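# Fourier's Law and Its Breakdown in a Generalized Piston Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A chain of $n$ adiabatic pistons of mass $M$, separated by gases of $N$ free particles of mass $m$ and placed between two thermal walls, has been reported to obey Fourier's law. We study it without assuming local equilibrium or independent collisions. For large $N$ at fixed $R=mN/M$, we derive a kinetic equation of Lenard–Balescu type that retains the repeated collisions. For this equation we prove an asymptotic formula, uniform in $n$ and $R$, for the heat flux and the temperature profile in linear response. The known Fourier conductivity is recovered if and only if $n\ll R^{4/3}$. In longer chains heat is carried by weakly damped sound, and the conductivity grows as $0.0715\,(1+1/R)^{1/8}\,n^{3/4}$.

## I. Introduction

Whether a mechanical system obeys Fourier's law depends on how it scatters its slowest modes. In one dimension, momentum conservation generally leads to a conductivity that diverges with the size [1,2], although normal behavior can persist over long distances [3]. It is therefore useful to have mechanical models in which both regimes, and the passage between them, can be computed.

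Chains of adiabatic pistons are natural candidates. Gruber and Lesne [4] obtained Fourier's law for such a chain from a Boltzmann equation, with a conductivity proportional to $R\sqrt T$. Caprini, Cerino, Sarracino and Vulpiani [5] derived the stationary temperatures from Langevin equations, assuming local equilibrium and independent collisions. Their simulations agree with the theory only for large $R$, although $R$ does not appear in the predicted temperatures. Discrepancies between Markovian Langevin equations and simulations were also found for a single piston [6]. Recently, Fourier's law was proved for a ball–piston chain in a rare-collision limit [7]. That model has confining cells and does not conserve momentum.

Our aim is to find the stationary state of the model of Ref. [5] at finite $R$, and with it the range of validity of Fourier's law. We combine the collisionless description of a piston [8] with the Lenard–Balescu method in angle–action variables [9]. The resulting equation resembles that of a harmonic chain with self-consistent reservoirs [10]. Here, however, the reservoirs are groups of gas particles of equal speed, and their couplings follow from the collision rule.

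The work has two levels of rigor. The kinetic equation is derived with the usual closure of kinetic theory; we do not prove that Newton's equations converge to it. The theorem on its stationary state is proved.

Section II defines the model, and Section III identifies its time scales. The kinetic equation is derived in Section IV. Section V states and discusses the theorem, and Section VI contains the conclusions. The proof is in the Appendix.

## II. The Piston Chain

A segment is divided into compartments $j=0,\dots,n$ by $n\ge2$ pistons with velocities $V=(V_1,\dots,V_n)$. Compartment $j$ has mean length $\Delta_j$ and lies to the right of piston $j$, or of the left wall if $j=0$. Each compartment contains $N$ non-interacting point particles, which collide elastically with the pistons.

We set $m=k_B=1$, so that $M=N/R$. The two fixed outer walls re-emit particles with speed density $(v/T)e^{-v^2/2T}$, where $T=T_A$ on the left and $T=T_B$ on the right.

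Let $f_j(v)$ be the velocity distribution in compartment $j$, even and normalized on the line. We do not assume that it is Maxwellian. We describe it, for $v>0$, by

$$\theta_j(v)=-\frac{v f_j(v)}{f_j'(v)},\qquad w_j(v)=-v^2f_j'(v).\tag{1}$$

We consider states with $f_j'<0$. The function $\theta_j$ is a speed-dependent temperature, and it is constant exactly when $f_j$ is Maxwellian. The gas temperature is $T_j=\int v^2f_j\,dv$.

## III. Simple Mechanical Considerations

Let $N\to\infty$ with $R$ and $n$ fixed. Mechanical equilibrium makes $T_j/\Delta_j$ independent of $j$, but leaves the distributions $f_j$ undetermined.

The piston velocities are $O(N^{-1/2})$, so each collision changes the speed of a particle by $O(N^{-1/2})$. An interior distribution $f_j$ therefore evolves on times of order $N$, while a particle crosses its compartment in a time of order one. The end gases are refreshed at every round trip, and are Maxwellian at $T_A$ and $T_B$ to leading order.

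An interior particle thus hits the same two pistons almost periodically for a long time. These collisions cannot be treated as independent. Indeed, independent collisions with a gas at rest would damp a uniform translation of the chain, contrary to momentum conservation. The friction must depend on frequency.

## IV. Langevin Equations with Memory and Kinetic Description

We expand in $N^{-1/2}$ with the Lenard–Balescu closure [9]. Fluctuations obey the linearized dynamics around the slowly varying $f_j$. They are driven by the discreteness of the gas, with independent uniform phases for the unperturbed orbits. Their averaged products give the evolution of $f_j$.

### A. Response of a compartment

Let $V\propto e^{-\mathrm i\omega t}$, with $\omega>0$ approached from the upper half-plane. Denote by $\delta F^\pm$ the perturbations of the phase-space densities of right- and left-moving particles of speed $v$. A flight across compartment $j$ multiplies them by $s=e^{\mathrm i\omega\Delta_j/v}$. Reflection at the right and left pistons gives, respectively,

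$$\delta F^-=\delta F^++2V_{j+1}\frac{Nf_j'}{\Delta_j},\qquad \delta F^+=\delta F^--2V_j\frac{Nf_j'}{\Delta_j}.$$

Hence, at the right piston,

$$\delta F^+=\frac{2Nf_j'}{\Delta_j}\,\frac{s^2V_{j+1}-sV_j}{1-s^2}.$$

The excess pressure on a piston is $\int_0^\infty v^2(\delta F^++\delta F^-)\,dv$.

Let $e_j$ be the coordinate vectors of $\mathbb R^n$, and put $u_{jk}=e_{j+1}-(-1)^ke_j$. The force of the compartment on the pistons is then $-N(Z^o_ju_{j1}u_{j1}^T+Z_j^eu_{j2}u_{j2}^T)V$, with impedances

$$Z_j^o=\frac1{\Delta_j}\int_0^\infty w_j\,\frac{1-s}{1+s}\,dv,\qquad Z_j^e=\frac1{\Delta_j}\int_0^\infty w_j\,\frac{1+s}{1-s}\,dv.\tag{2}$$

These describe translation and compression, respectively. Their real parts come from the resonant speeds $v_k=\omega\Delta_j/\pi k$, $k\ge1$:

$$\operatorname{Re}Z_j^o=\sum_{k\text{ odd}}\gamma_{jk},\qquad \operatorname{Re}Z_j^e=\sum_{k\text{ even}}\gamma_{jk},\qquad \gamma_{jk}(\omega)=\frac{2v_kw_j(v_k)}{k\Delta_j}.\tag{3}$$

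For an end compartment, first take its temperature and length equal to one, and let $\phi(v)=(2\pi)^{-1/2}e^{-v^2/2}$. The perturbation leaving the thermal wall is $N\mathcal C\phi$. Conservation of the particle flux at that wall gives

$$\mathcal C=-2V\,\frac{\int_0^\infty v^2\phi\,s\,dv}{\int_0^\infty v\phi\,(1-s^2)\,dv}.$$

The impedance is therefore

$$Z_b(\omega)=\gamma+\frac{4\left(\int_0^\infty v^2\phi\, s\,dv\right)^2}{\int_0^\infty v\phi\,(1-s^2)\,dv},\qquad \gamma=\sqrt{8/\pi}.\tag{4}$$

Restoring units gives $Z_A=(\sqrt{T_A}/\Delta_0)\,Z_b(\omega\Delta_0/\sqrt{T_A})$, and similarly for $Z_B$.

### B. Fluctuations of the pistons

An interior particle has a phase $\xi$, with $\dot\xi=\pi v/\Delta_j$. It hits the left piston at $\xi=0$ and the right one at $\xi=\pi$. By Poisson summation, the force it exerts and the change of its speed are

$$\mathcal K=\frac{v^2}{\Delta_j}\sum_{k\in\mathbb Z}(-1)^ke^{\mathrm ik\xi}u_{jk},\qquad \dot v=-\frac{\mathcal K\cdot V}{v}.\tag{5}$$

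The term $k=0$ gives the pressure and the adiabatic compression. For $N$ independent phases, the other terms produce a random force with spectrum

$$\sum_{k\geq1}\frac{4Nv_k^4f_j(v_k)}{k\Delta_j}\,u_{jk}u_{jk}^T=2N\sum_{k\geq1}\gamma_{jk}\,\theta_j(v_k)\,u_{jk}u_{jk}^T .$$

Each *channel* $a=(j,k)$ thus acts as a bath with friction $\gamma_a$ and temperature $\theta_a=\theta_j(v_k)$. The end gases satisfy the equilibrium fluctuation–dissipation relation. They supply two more channels, with

$$(u_A,\gamma_A,\theta_A)=(e_1,\operatorname{Re}Z_A,T_A),\qquad (u_B,\gamma_B,\theta_B)=(e_n,\operatorname{Re}Z_B,T_B).$$

The Langevin equation is $N\mathcal ZV=\eta$. The noise $\eta$ has spectrum $2N\sum_a\gamma_a\theta_au_au_a^T$, and

$$\mathcal Z=-\frac{\mathrm i\omega}{R}+Z_Ae_1e_1^T+Z_Be_ne_n^T+\sum_{j=1}^{n-1}\left(Z^o_ju_{j1}u_{j1}^T+Z_j^eu_{j2}u_{j2}^T\right).\tag{6}$$

Define

$$Y=\mathcal Z^{-1},\qquad \mathcal T_{ab}(\omega)=4\gamma_a\gamma_b\,|u_a^TYu_b|^2=\mathcal T_{ba}(\omega).\tag{7}$$

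Since $\operatorname{Re}\mathcal Z=\sum_b\gamma_bu_bu_b^T$, we have

$$\operatorname{Re}(u_a^TYu_a)=\sum_b\gamma_b|u_a^TYu_b|^2.\tag{8}$$

### C. Evolution of the gas

Put $\omega_k=\pi kv/\Delta_j$. By Eq. (5), the fluctuating pistons make the speed diffuse, with coefficient

$$D=\frac{2v^2}{N\Delta_j^2}\sum_{k\ge1}\sum_b\gamma_b\theta_b\,|u_{jk}^TYu_b|^2\Big|_{\omega_k}.$$

The particle also drives the pistons, with velocity $Y\mathcal K/N$. Their reaction gives the drift

$$d=-\frac{2v^3}{N\Delta_j^2}\sum_{k\geq1}\operatorname{Re}(u_{jk}^TYu_{jk})\Big|_{\omega_k}.$$

Using Eqs. (1), (3) and (8), the flux $\Gamma_j=-Df_j'+d\,f_j$ in velocity space becomes

$$\Gamma_j(v)=\frac1{4N\Delta_jv}\sum_{k\ge1}k\sum_b\mathcal T_{(j,k),b}\,\big[\theta_b-\theta_j(v)\big]\Big|_{\omega_k}.\tag{9}$$

The kinetic equation is $\partial_tf_j=-\partial_v\Gamma_j$, plus the adiabatic compression caused by the slow change of $\Delta_j$. There is no flux through $v=0$, so the stationary state satisfies

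$$\Gamma_j(v)=0\qquad(0<j<n,\ v>0).\tag{10}$$

The heat flux delivered to wall $A$ is

$$J=\int_0^\infty\frac{d\omega}{2\pi}\sum_b\mathcal T_{Ab}\,(\theta_b-T_A).\tag{11}$$

Equations (9)–(11) apply at any temperature difference.

As a check, let $R\to\infty$ at fixed $n$. The piston spectrum then spreads over $\omega\sim R$, where the impedances are constant, and the sums over $k$ become integrals. Equation (10) gives a constant $\theta_j=M\langle V_j^2+V_{j+1}^2\rangle/2$. The friction of compartment $j$ is proportional to $T_j^{-1/2}$, so $M\langle V_j^2\rangle=\sqrt{T_{j-1}T_j}$. These are the relations of Refs. [4,5].

## V. Heat Flux and Temperature Profile

### A. Variational principle

We now work to first order in $T_B-T_A$, in units where the equilibrium temperature and compartment length are one. Write

$$\theta_j(v)=T_A+(T_B-T_A)\,h_j(v),\qquad h_A=0,\quad h_B=1.$$

The $\mathcal T_{ab}$ multiply temperature differences, so they are evaluated at equilibrium. There $w_j=v^3\phi$, and

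$$\gamma_{jk}=\gamma_k(\omega)=\frac2k\,v_k^4\phi(v_k),\qquad v_k=\frac{\omega}{\pi k}.$$

Equation (10) is the Euler–Lagrange equation of

$$E(h)=\int_0^\infty\frac{d\omega}{2\pi}E_\omega(h),\qquad E_\omega(h)=\frac12\sum_{a,b}\mathcal T_{ab}(\omega)(h_a-h_b)^2.\tag{12}$$

Multiplying it by $h$ and summing shows that the conductance is

$$G=\frac{J}{T_B-T_A}=\min E.$$

The minimizer is unique and satisfies $0\le h\le1$ (Appendix, part 3). Integrating Eq. (1) gives the reduced gas temperature

$$t_j=\frac{T_j-T_A}{T_B-T_A}=2\int_0^\infty v^2\phi\,h_j\,dv.\tag{13}$$

We call $\kappa=nG$ the conductivity.

### B. Main result

Define

$$c_s=\sqrt{\frac{3R}{1+R}},\qquad \chi=\frac{31\,\zeta(5)}{12\pi^4\sqrt{2\pi}}\,c_s,\qquad \kappa_F=\sqrt{\frac2\pi}\,R,\qquad \kappa_S=\frac{\chi^{-1/4}}{8\cos(\pi/8)},$$

and

$$\mathcal S(x)=\sum_{p=1,3,5,\dots}\frac{\cos\pi px}{\kappa_F(\pi p/n)^2+\kappa_S(\pi p/n)^{5/4}},\qquad \psi_*(x)=\frac12-\frac{\mathcal S(x)}{2\mathcal S(0)}.\tag{14}$$

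**Theorem.** *Fix $R_0>0$. For the stationary problem (12), as $n+R\to\infty$ with $n\ge2$ and $R\ge R_0$,*

$$G=\frac{n}{8\,\mathcal S(0)}\,\big(1+o(1)\big),\tag{15}$$

$$\max_{0<j<n}\int_0^\infty v^2\phi(v)\,\big[h_j(v)-\psi_*(j/n)\big]^2dv\to0.\tag{16}$$

*In particular, $\max_j|t_j-\psi_*(j/n)|\to0$.*

Equation (16) says that the speed dependence of $\theta_j$ disappears in this limit. Local equilibrium is therefore a consequence of the kinetic equation.

### C. The two regimes

If $n\ll R^{4/3}$, the first term of the denominator in Eq. (14) dominates. Then $\kappa\simeq\kappa_F$ and $\psi_*(x)\simeq x$. This is Fourier's law, with the conductivity of Ref. [4]. Conversely, $\kappa/\kappa_F\to1$ only if $n/R^{4/3}\to0$, because the second term strictly lowers $\mathcal S(0)$.

If $n\gg R^{4/3}$, and in particular if $n\to\infty$ at any fixed $R$,

$$\kappa\simeq\frac{\pi^{5/4}\kappa_S}{8(1-2^{-5/4})\zeta(5/4)}\,n^{3/4}\approx0.0715\left(1+\frac1R\right)^{1/8}n^{3/4},\tag{17}$$

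$$\psi_*(x)\to\frac12-\frac{1}{2(1-2^{-5/4})\zeta(5/4)}\sum_{p\text{ odd}}\frac{\cos\pi px}{p^{5/4}}.\tag{18}$$

The profile is independent of $R$ and behaves as $x^{1/4}$ near the wall. A series of this form, with exponent $3/2$, was found by Lepri, Mejía-Monasterio and Politi for a harmonic chain with conservative noise [11]; see also Ref. [12].

The new exponent has a simple origin. Sound of low frequency $\omega$ travels with speed $c_s$, and is absorbed only by particles with $v\lesssim\omega$. Such particles exert a force of order $v^2$, so the attenuation per compartment is only $\chi\omega^4$. A band of width $n^{-1/4}$ therefore crosses the whole chain.

The two conductivities are equal at

$$n_*\approx25\,R^{4/3}(1+1/R)^{-1/6}.$$

This gives $n_*\approx22$ for $R=1$ and $n_*\approx530$ for $R=10$. It is consistent with Ref. [5], where a chain of 22 pistons had a wider linear region at $R=10$ than at $R=1$. At such a small size the comparison is only qualitative.

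## VI. Conclusions

We have derived a kinetic equation for the piston chain at finite $R$, and solved its stationary linear-response problem asymptotically. A large $R$ is not sufficient for Fourier's law: the chain must also satisfy $n\ll R^{4/3}$. Equations (14)–(16) describe the Fourier regime, the anomalous regime and the whole crossover, with no adjustable parameter.

The connection with the mechanical system rests on the Lenard–Balescu closure. This closure has been tested in other one-dimensional systems [13], but mode coupling may correct it [14]. Both terms in Eq. (14) come from weakly coupled channels, with $\gamma_k\ll1$. We therefore expect such corrections to be unimportant, but we have not proved this.

The limit $N\to\infty$ is taken first. At fixed $N$, nonlinear hydrodynamics predicts an eventual $n^{1/3}$ law [2]. That further crossover, and the extension of the theorem to finite temperature differences, remain open.

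## Appendix: Proof of the Theorem

Constants $C,c>0$ are independent of $n$ and of $R\ge R_0$. We fix $\omega_0$ small and $\Omega$ large. For a function $\psi$ with $\psi(0)=0$ and $\psi(1)=1$, we write $E_\omega(\psi)$ for the value of $E_\omega$ at the speed-independent profile $h_j=\psi(j/n)$. The channels $A$ and $B$ belong to compartments $0$ and $n$.

### 1. Impedances

Let

$$\mathcal P(x)=\int_0^\infty \frac{v^4\phi}{v^2-x^2}\,dv,$$

continued from the upper half-plane. It is a combination of a polynomial and the plasma dispersion function, and is entire. On the real axis its real part is even, $\mathcal P(0)=1/2$, and $\operatorname{Im}\mathcal P=\frac\pi2x^3\phi(x)$.

The partial fraction expansions of $\tan$ and $\cot$ give

$$Z^o=-4\mathrm i\omega\sum_{k\text{ odd}}\frac{\mathcal P(\omega/\pi k)}{\pi^2k^2},\qquad Z^e=\frac{3\mathrm i}{\omega}-4\mathrm i\omega\sum_{k\text{ even}}\frac{\mathcal P(\omega/\pi k)}{\pi^2k^2}.$$

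Both series are analytic. As $\omega\to0$,

$$\operatorname{Im}Z^o=-\frac\omega4+O(\omega^3),\qquad \operatorname{Re}Z^o=\frac{3\chi}{4c_s}\omega^4+O(\omega^6),\qquad \operatorname{Re}Z^e=O(\omega^4).\tag{A1}$$

Dominated convergence in Eq. (4) gives $Z_b\sim\mathrm i/\omega$. Also $\operatorname{Re}Z_b\ge0$, because for $V=1$ one has $2\operatorname{Re}Z_b=\int_0^\infty v\phi\,|s^2\mathcal C-2vs-\mathcal C|^2dv$.

For large $\omega$, expand the fractions in Eq. (2) in powers of $s$, and integrate by parts twice in the variable $1/v$. Treating Eq. (4) in the same way, we obtain

$$Z^o,\ Z^e=\gamma/2+O(\omega^{-2}),\qquad Z_b=\gamma+O(\omega^{-2}).\tag{A2}$$

### 2. Low frequencies

The matrix $\mathcal Z$ is tridiagonal, with off-diagonal entry $W=Z^o-Z^e$. Its bulk solutions are $\lambda^{\pm j}$, where $\lambda=e^{\mathrm iq}$ and

$$4\sin^2(q/2)=(4Z^o-\mathrm i\omega/R)/W.$$

By Eq. (A1), $q$ is analytic near zero, and

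$$q=\omega/c_s+O(\omega^3),\qquad \alpha:=2\operatorname{Im}q=\chi\omega^4\big(1+O(\omega^2)\big).$$

Put $\beta=Z_b-Z^o-Z^e$. The first row of $\mathcal Z$ is satisfied by $\lambda^{-j}+r\lambda^j$, with

$$r=-\frac{W-\beta/\lambda}{W-\beta\lambda}=-1+O(\omega).$$

The Wronskian formula gives, for $i\le j$,

$$Y_{ij}=\frac{\lambda^{j-i}(1+r\lambda^{2i})(1+r\lambda^{2(n+1-j)})}{2\mathrm iW\sin q\;(1-r^2\lambda^{2n+2})},\qquad \frac1{2\mathrm iW\sin q}=\frac{c_s}6+O(\omega^2).\tag{A3}$$

For odd $k,k'$ and $0<i<j<n$, it follows that

$$\mathcal T_{(i,k),(j,k')}=\frac{16c_s^2}{9}\gamma_k\gamma_{k'}\,e^{-\alpha(j-i)}\,\frac{|1+r\lambda^{2i+1}|^2\,|1+r\lambda^{2(n-j)+1}|^2}{|1-r^2\lambda^{2n+2}|^2}\,\big(1+O(\omega)\big).\tag{A4}$$

Summed over odd $k,k'$, the prefactor equals $\alpha^2(1+O(\omega))$. For an even channel, $r$ changes sign in the corresponding factor of the numerator, and there is an extra factor $O(|1-\lambda|^2)=O(\omega^2)$. For a wall, $\gamma_A\le C/\omega$ and $1+r\lambda^2=O(\omega)$.

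Fix $\delta>0$, and let $\delta n^{-1/4}\le\omega\le\omega_0$ with $n$ large. Then $|r^2\lambda^{2n+2}|\le e^{-\alpha n/2}$, so $|Y_{ij}|\le C_\delta$. Summing over the channels of distinct compartments gives

$$\mathcal T_{ij}\le C_\delta\alpha^2e^{-\alpha|i-j|},\qquad \mathcal T_{Aj}\le C_\delta\,\omega\alpha e^{-\alpha j},\qquad \mathcal T_{AB}\le C_\delta\,\omega^2e^{-\alpha n}.\tag{A5}$$

The bound for $\mathcal T_{jB}$ is symmetric. The constant $C_\delta$ is bounded for $\delta\ge1$.

Now consider the *window* $\delta\le n^{1/4}\omega\le1/\delta$. Set

$$\sigma=\chi n\omega^4,\qquad \Phi=2(n+1)\operatorname{Re}q,\qquad \Pi(\omega)=\frac{1-e^{-2\sigma}}{|1-e^{-\sigma+\mathrm i\Phi}|^2}=\sum_{\ell\in\mathbb Z}e^{-|\ell|\sigma+\mathrm i\ell\Phi}.$$

With $x=i/n$ and $y=j/n$,

$$|1+r\lambda^{2i+1}|^2=1+e^{-2\sigma x}-2e^{-\sigma x}\cos(2i\operatorname{Re}q)+o(1).$$

The cosine averages out against continuous functions of $x$, because $\operatorname{Re}q\to0$ and $n\operatorname{Re}q\to\infty$. The same holds in $y$. Wall channels and even channels contribute $o(1)$ to $E_\omega(\psi)$.

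The remaining kernel is $2\alpha^2\sigma\Pi\,\mathcal G_\sigma(x,y)$, where

$$\mathcal G_\sigma(x,y)=\frac{\cosh\sigma x\,\cosh\sigma(1-y)}{\sigma\sinh\sigma}\qquad(x\le y)$$

is the Neumann Green function of $\sigma^2-\partial_x^2$. Let $\psi_p$ be the coefficients of $\psi$ in the basis $\sqrt2\cos\pi px$. For continuous $\psi$, uniformly in the window,

$$E_\omega(\psi)=\Pi(\omega)Q_\sigma(\psi)+o(1),\tag{A6}$$

where

$$Q_\sigma(\psi)=\sigma^3\iint\mathcal G_\sigma\,[\psi(x)-\psi(y)]^2dx\,dy=\sum_{p\ge1}\frac{2\sigma\pi^2p^2}{\sigma^2+\pi^2p^2}\,\psi_p^2 .$$

If only interior channels with odd $k\le k_0$ are kept, Eq. (A6) acquires a factor that tends to one as $k_0\to\infty$.

Finally, $\int_0^\infty u^{1/4}(1+u^2)^{-1}du=\pi/(2\cos(\pi/8))$, so

$$\int_0^\infty\frac{dt}{2\pi}\,Q_{\chi t^4}(\psi)=\kappa_S\sum_{p\ge1}(\pi p)^{5/4}\psi_p^2.\tag{A7}$$

### 3. High frequencies

For $\omega\ge\Omega$, Eq. (A2) gives $\mathcal Z=y_0^{-1}+O(\omega^{-2})$ in operator norm, where $y_0=(2\gamma-\mathrm i\omega/R)^{-1}$. The Neumann series yields

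$$|Y_{ij}-y_0\delta_{ij}|\le|y_0|\,(C\omega^{-2})^{\max(1,|i-j|)}.$$

Channels in adjacent compartments share one piston, so $|u_a^TYu_b|^2=|y_0|^2(1+O(\omega^{-2}))$ for them. The total friction of each compartment is $\gamma+O(\omega^{-2})$. Put

$$\tau(\omega)=4\gamma^2|y_0|^2,\qquad\text{so that}\qquad \int_0^\infty\tau\,\frac{d\omega}{2\pi}=\kappa_F .$$

For Lipschitz $\psi$ and $h_j=\psi(j/n)$, we obtain

$$E_\omega(\psi)\le\tau\sum_{j=1}^n(h_j-h_{j-1})^2+\frac{C_\psi}{n\omega^2}.\tag{A8}$$

For general $h$, let $X_j(\omega)$ and $\mathrm{Var}_j(\omega)$ be the mean and variance of $h_j(\omega/\pi k)$ over $k$, with weights proportional to $\gamma_k(\omega)$. Set $X_0=h_A$ and $X_n=h_B$. Keeping only adjacent compartments gives

$$E_\omega(h)\ge\tau_-(\omega)\Big[\sum_{j=1}^n(X_j-X_{j-1})^2+\sum_{j=1}^{n-1}\mathrm{Var}_j\Big],\tag{A9}$$

where $\tau_-=(1-C\omega^{-2})\tau\ge\tau/2$.

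These estimates, with Eq. (A10) below, also settle existence and uniqueness. The total weight $\int\sum_{a,b}\mathcal T_{ab}\,d\omega$ is finite, and truncating $h$ to $[0,1]$ does not increase $E$. Convexity and weak compactness then give a minimizer. The difference of two minimizers has zero energy and zero wall values, so it vanishes by Eq. (A9).

### 4. Upper bound

Let $U$ have columns $\sqrt{\gamma_a}\,u_a$. Since $\mathcal Z+\mathcal Z^\dagger=2UU^T$, the operator

$$S=1-2U^TYU\tag{A10}$$

is unitary. Moreover, $S-1$ has rank at most $n$, and $\mathcal T_{ab}=|(S-1)_{ab}|^2$.

Cut the chain at piston $j$. The block $(Y_{ii'})_{i\le j\le i'}$ of the inverse of a tridiagonal matrix has rank at most one. So does the block of $S$ joining channels on opposite sides of the cut. The total transmission across the cut is therefore at most one.

For a speed-independent profile, $(h_a-h_b)^2$ is at most the total variation of $h$ times its variation between $a$ and $b$. Summing over cuts gives, at every frequency,

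$$E_\omega(\psi)\le\Big(\int_0^1|\psi'|\,dx\Big)^2.\tag{A11}$$

For Lipschitz $\psi$ and small $\delta$, split the frequency integral into five ranges.

1. The range $\omega<\delta n^{-1/4}$ contributes at most $C_\psi\delta n^{-1/4}$, by Eq. (A11).
2. In the window we use Eq. (A6). The terms $\ell\ne0$ of $\Pi$ contribute $o(n^{-1/4})$ by integration by parts, since $\Phi'\asymp n$ and $\Phi''=O(n\omega)$.
3. For $\delta^{-1}n^{-1/4}<\omega<\omega_0$, Eq. (A5) gives $E_\omega\le C_\psi/(n\omega^4)$. The contribution is at most $C_\psi\delta^3n^{-1/4}$.
4. For $\omega_0\le\omega\le\Omega$, we have $\operatorname{Re}\mathcal Z\ge c$ and $|W|\le C$. Conjugation by $\operatorname{diag}(e^{\pm\varepsilon j})$ leaves the Hermitian part above $c/2$ for small $\varepsilon$ (the Combes–Thomas argument). Thus $|Y_{ij}|\le Ce^{-\varepsilon|i-j|}$, and the contribution is at most $C_\psi/n$.
5. For $\omega>\Omega$ we use Eq. (A8).

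Taking $\psi(x)=x$, and using Eq. (A11) on the whole range $\omega<n^{-1/4}$, gives

$$G\le\kappa_F/n+Cn^{-1/4}.\tag{A12}$$

For bounded $n$, Eq. (A11) covers all $\omega<\omega_0$. Hence Eq. (A12) holds for every $n\geq2$.

Now suppose that $n\to\infty$, that $\kappa_Fn^{-3/4}\to\rho<\infty$, and that $1/R$ converges. Letting $\delta\to0$ after $n\to\infty$ gives, for smooth $\psi$,

$$\limsup n^{1/4}G\le\mathcal F(\psi):=\sum_{p\ge1}\Lambda_p\psi_p^2,\qquad \Lambda_p=\rho\,\pi^2p^2+\kappa_S(\pi p)^{5/4}.\tag{A13}$$

If $\mathcal F(\psi)$ is finite, the cosine series converges absolutely. The boundary values then impose $-2\sqrt2\sum_{p\text{ odd}}\psi_p=1$. By the Cauchy–Schwarz inequality,

$$\min\mathcal F=\Big(8\sum_{p\text{ odd}}\Lambda_p^{-1}\Big)^{-1}.\tag{A14}$$

The unique minimizer has $\psi_p\propto\Lambda_p^{-1}$ for odd $p$, and $\psi_p=0$ for even $p\geq2$. It is the uniform limit of $\psi_*$. Truncating and renormalizing its series shows that $\limsup n^{1/4}G\le\min\mathcal F$.

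### 5. Lower bound

We must now allow $h$ to depend on the speed. The key fact is that every speed resonant at frequency $\nu/l$, for integer $l$, is also resonant at $\nu$, with

$$\gamma_k(\nu/l)=l\,\gamma_{kl}(\nu).\tag{A15}$$

We therefore group each high frequency with its subharmonics.

Let $K=\int_\Omega^\infty\tau_-\,d\nu/2\pi$, so that $\max(cR,\kappa_F-C)\le K\le\kappa_F$. Define the probability density $g=\tau_-/(2\pi K)$ on $[\Omega,\infty)$, extended by zero. Its total variation is uniformly bounded, so

$$\mathcal N(\omega):=\omega\sum_{l\ge1}g(l\omega)=1+O(\omega).$$

On each fixed bounded interval, $\mathcal N$ is also bounded below uniformly in $R$. Indeed, $g\ge c/R$ on $[\Omega,\Omega+CR]$ for any fixed $C$.

Equation (A9) and the substitution $\omega=\nu/l$ give

$$E(h)\ge\int g(\nu)H_\nu(h)\,d\nu,\tag{A16}$$

where $X_j$ and $\mathrm{Var}_j$ are evaluated at $\nu$, and

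$$H_\nu=K\Big[\sum_j(X_j-X_{j-1})^2+\sum_j\mathrm{Var}_j\Big]+\sum_{l\ge\nu/\omega_0}\frac{\nu}{2\pi l^2}\,\frac{E_{\nu/l}(h)}{\mathcal N(\nu/l)}.$$

**Lemma.** *In the limit used in Eq. (A13), take any sequences $\nu\ge\Omega$ and $h$ with $n^{1/4}H_\nu(h)$ bounded. Along a subsequence, the linear interpolation of $X_j$ at the points $j/n$ converges uniformly to a function $\psi$. It satisfies $\psi(0)=0$, $\psi(1)=1$, and*

$$\liminf n^{1/4}H_\nu\ge\mathcal F(\psi).$$

*Step 1: compactness up to the walls.* Let $I,I'$ be blocks of at least $d$ compartments. Suppose that both lie in an interval of length $16d$, at distance at least $d$ from the walls. Writing $\langle\cdot\rangle_I$ for the block average, we claim that

$$\big(\langle X\rangle_I-\langle X\rangle_{I'}\big)^2\le Cd^{1/4}H_\nu.\tag{A17}$$

For bounded $d$, this follows from the gradient term of $H_\nu$.

For large $d$, select the $l$ for which $\nu/l\in[C_1d^{-1/4},2C_1d^{-1/4}]$. Choose $C_1$ so large that all reflection terms in Eq. (A4) have modulus at most $1/2$. There are $L\asymp\nu d^{1/4}$ such indices. For them, and for distinct $i,j\in I\cup I'$,

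$$\mathcal T_{(i,1),(j,1)}(\nu/l)\ge\frac c{d^2},\qquad \frac{\nu}{l^2}\asymp\frac{d^{-1/4}}L,\qquad \gamma_l(\nu)\asymp\frac1{dL}.$$

Put $h_j^{(l)}=h_j(\nu/\pi l)$. Jensen's inequality gives

$$\frac1L\sum_l\big(\langle h^{(l)}\rangle_I-\langle h^{(l)}\rangle_{I'}\big)^2\le\frac CL\sum_lE_{\nu/l}\le Cd^{1/4}H_\nu,$$

$$\frac1L\sum_l\langle h^{(l)}-X\rangle_I^2\le C\sum_j\mathrm{Var}_j\le CH_\nu.$$

The second bound also holds for $I'$, and Eq. (A17) follows.

For $0\le i\le n/2$, apply Eq. (A17) to the successive blocks $[i+2^\ell,i+2^{\ell+1})$, with $2^\ell\le n/32$. Summing a geometric series shows that $X_i$ differs from the $\ell$-th block average by at most $C2^{\ell/8}H_\nu^{1/2}$. The right half of the chain is treated symmetrically.

For two sites $i,j$, compare their blocks with $2^\ell\asymp|i-j|$, inserting a bounded number of intermediate sites if necessary. This gives

$$|X_i-X_j|^2\le C|i-j|^{1/4}H_\nu\le C\,|(i-j)/n|^{1/4},\qquad 0\le i,j\le n.$$

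The Arzelà–Ascoli theorem provides $\psi$, with the stated boundary values.

*Step 2: removal of the speed dependence.* Keep only those $\nu/l$ that lie in the window, and only interior channels with odd $k\le k_0$. Call the restricted form $E'_{\nu/l}$.

By Eqs. (8) and (A3), $\sum_b\mathcal T_{ab}\le C_\delta\gamma_a$. Using Eq. (A15),

$$\sum_l\frac\nu{l^2}E'_{\nu/l}(h-X)\le C_\delta\sum_l\frac\nu l\sum_{k\le k_0}\sum_j\gamma_{kl}(\nu)\big(h_j^{(kl)}-X_j\big)^2\le C_{\delta,k_0}\,n^{-1/4}\sum_j\mathrm{Var}_j .$$

The right side is $O(n^{-1/2})$, which is negligible compared with $n^{-1/4}$. The triangle inequality for quadratic forms lets us replace $h$ by $X$.

We may then replace $X$ by $\psi$. Indeed, the convergence is uniform, and the total transmission between distinct compartments is bounded in the window by Eq. (A5). Equation (A6) now applies.

*Step 3: averaging over reflections.* It remains to show that $\Pi(\nu/l)$ may be replaced by one in the sum over $l$.

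We use the van der Corput exponent pair $(1/14,11/14)$ [15], in the following form. There are absolute constants $p_0$ and $\varepsilon_0$ with this property. If the first $p_0$ derivatives of a real function $\varphi$ agree with those of $FL/x$, within relative error $\varepsilon_0$, on an interval $I\subset[L,2L]$, then

$$\Big|\sum_{l\in I}e^{\mathrm i\varphi(l)}\Big|\le C\big(F^{1/14}L^{5/7}+L/F\big).$$

Take $\varphi(x)=\ell\,\Phi(\nu/x)$, with $\ell\ge1$ fixed. The derivative conditions hold for large $n$, because $\operatorname{Re}q=\omega/c_s+O(\omega^3)$ is analytic.

In the window, $F\asymp n^{3/4}$ and $L\asymp\nu n^{1/4}\ge cn^{1/4}$. The exponential sum is thus $O(Ln^{-1/56})$, uniformly in $\nu$. Partial summation removes each term $\ell\ne0$ of $\Pi$, whose series converges uniformly.

The term $\ell=0$ is a Riemann sum with mesh $\nu/l^2$. After multiplication by $n^{1/4}$, it converges to $\int_\delta^{1/\delta}Q_{\chi t^4}(\psi)\,dt/2\pi$, times the truncation factor. Let $k_0\to\infty$ and $\delta\to0$. By Eq. (A7), we obtain the $\kappa_S$ part of $\mathcal F$.

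Finally, $Kn^{-3/4}\to\rho$. If $\rho>0$, lower semicontinuity of the Dirichlet integral shows that the gradient term contributes at least

$$\rho\int_0^1\psi'^2dx=\rho\sum_p\pi^2p^2\psi_p^2.$$

If $\rho=0$, we discard that term. This proves the lemma. ∎

### 6. Flux and profile

Let $h$ be the minimizer of $E$. It suffices to consider subsequences on which $1/R$ converges and $\kappa_Fn^{-3/4}\to\rho\in[0,\infty]$.

**Case $\rho<\infty$.** Here $n\to\infty$. The lemma holds for every sequence of frequencies, so

$$\inf_\nu n^{1/4}H_\nu\ge\min\mathcal F-o(1).$$

Together with Eq. (A16) and the upper bound, this gives $n^{1/4}G\to\min\mathcal F$. By Eq. (A14), this is Eq. (15).

The same inequalities show that $n^{1/4}H_\nu\to\min\mathcal F$ in probability, when $\nu$ has density $g$. By the lemma and uniqueness of the minimizer of $\mathcal F$,

$$\max_j|X_j-\psi_*(j/n)|\to0,\qquad \sum_j\mathrm{Var}_j\to0\tag{A18}$$

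in probability.

**Case $\rho=\infty$.** Here $K/\kappa_F\to1$, and

$$H_\nu\ge\frac Kn+K\sum_j\Big(X_j-X_{j-1}-\frac1n\Big)^2+K\sum_j\mathrm{Var}_j .$$

Equations (A12) and (A16) give $nG/\kappa_F\to1$. They also imply that the last two terms have mean $o(K/n)$. Dominated convergence in Eq. (14) gives $8\kappa_F\mathcal S(0)/n^2\to1$ and $\psi_*(x)\to x$ uniformly. Hence Eqs. (15) and (A18) hold again.

In both cases $0\le h\le1$, so Eq. (A18) also holds in mean square, separately for each $j$ and uniformly in $j$. A change of variables gives

$$2\int_0^\infty v^3\phi\,\mathcal N(\pi v)\,[h_j(v)-\psi_*(j/n)]^2dv=\int g(\nu)\sum_k\gamma_k(\nu)\,[h_j(\nu/\pi k)-\psi_*(j/n)]^2d\nu .$$

The right side tends to zero uniformly in $j$. Since $\mathcal N$ is bounded below on bounded intervals and $h$ is bounded, Eq. (16) follows. Equation (13) then gives the statement about $t_j$. ∎

## References

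[1] S. Lepri, R. Livi and A. Politi, Phys. Rep. **377**, 1 (2003); A. Dhar, Adv. Phys. **57**, 457 (2008).

[2] O. Narayan and S. Ramaswamy, Phys. Rev. Lett. **89**, 200601 (2002); H. Spohn, J. Stat. Phys. **154**, 1191 (2014).

[3] H. Zhao and W.-g. Wang, Phys. Rev. E **97**, 010103 (2018); S. Lepri, R. Livi and A. Politi, Phys. Rev. Lett. **125**, 040604 (2020).

[4] C. Gruber and A. Lesne, *Hamiltonian model of heat conductivity and Fourier law*, arXiv:cond-mat/0410413.

[5] L. Caprini, L. Cerino, A. Sarracino and A. Vulpiani, *Fourier's law in a generalized piston model*, arXiv:1707.04023.

[6] L. Cerino, G. Gradenigo, A. Sarracino, D. Villamaina and A. Vulpiani, *Fluctuations in partitioning systems with few degrees of freedom*, arXiv:1403.2896.

[7] S. Peng, C. Deng and Y. Zou, *Fourier's law in the rare-collision limit of a ball-piston chain with stochastic boundary baths*, arXiv:2612.23908.

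[8] N. Chernov, J. L. Lebowitz and Ya. Sinai, arXiv:cond-mat/0301163; E. Caglioti, N. Chernov and J. L. Lebowitz, arXiv:cond-mat/0302345.

[9] J. Heyvaerts, Mon. Not. R. Astron. Soc. **407**, 355 (2010); P.-H. Chavanis, arXiv:1107.1475.

[10] M. Bolsterli, M. Rich and W. M. Visscher, Phys. Rev. A **1**, 1086 (1970); F. Bonetto, J. L. Lebowitz and J. Lukkarinen, arXiv:math-ph/0307035; A. Dhar and D. Roy, arXiv:cond-mat/0606465.

[11] S. Lepri, C. Mejía-Monasterio and A. Politi, *A stochastic model of anomalous heat transport: analytical solution of the steady state*, arXiv:0809.0453.

[12] A. Kundu, C. Bernardin, K. Saito, A. Kundu and A. Dhar, arXiv:1808.10870; T. Komorowski and S. Olla, arXiv:2505.06952 and arXiv:2607.13229.

[13] M. Roule, J.-B. Fouvry, C. Pichon and P.-H. Chavanis, *Long-term relaxation of 1D self-gravitating systems*, arXiv:2204.02834.

[14] J.-C. Adam, G. Laval and D. Pesme, Phys. Rev. Lett. **43**, 1671 (1979).

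[15] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991), Chap. 3.
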